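\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\vp{\varphi}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Existence and uniqueness of charged rotating black strings\\[2mm]
and black holes in generalized quasi-topological gravity}\\[12mm]
{\bf Abstract}
\end{center}

We prove that the charged rotating black strings of Einsteinian quartic gravity exist as global solutions, analytic from the horizon to the anti-de Sitter boundary, and that exactly one exists for each positive temperature, charge and rotation parameter. The proof applies to four-dimensional generalized quasi-topological gravity of any order with non-negative couplings and a ghost-free vacuum, coupled to Maxwell theory or to a convex nonlinear electrodynamics. The couplings need not be small. The proof also covers charged spherical black holes, asymptotically anti-de Sitter or flat. In particular, it establishes the existence and uniqueness of the black hole of each positive mass in Einsteinian cubic gravity and its higher-order extensions, which had been inferred from numerical integration.

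\section{Introduction}

Generalized quasi-topological gravities (GQTGs) \cite{HKM} are higher-curvature theories whose static black holes are described by one function $f(r)$ obeying an equation of at most second order. In four dimensions the first example is Einsteinian cubic gravity (ECG) \cite{ECG,HM,BC16}, and the next is Einsteinian quartic gravity (EQG) \cite{AHMM}. There is exactly one inequivalent theory of this kind at each order $n\geq3$ in the curvature \cite{BC17,BCH,MM}. The charged rotating black strings of Einstein gravity \cite{Lemos,LZ} were extended to ECG in \cite{Bcubic}, to EQG by Bakhtiarizadeh \cite{Bquartic}, and to Born--Infeld and ModMax electrodynamics in \cite{BG}.

The construction in \cite{Bquartic} consists of two local expansions. The one at the horizon fixes the temperature and the mass, and leaves the coefficient $a_2=f''(r_h)/2$ free. The one at large $r$ has a growing mode that must be discarded. The thermodynamics describes an actual spacetime only if some value of $a_2$ joins the two expansions. Bueno and Cano \cite{BC17} found numerically, for neutral spherical black holes, that exactly one value does so in every case they examined. The matching has also been carried out numerically for charged planar \cite{Hen} and charged spherical \cite{FR} horizons, and an exact solution is known at the critical coupling of ECG \cite{FHML}. To our knowledge, neither existence nor uniqueness has been proved in general, even for ECG. The difficulty is that the coefficient of $f''$ vanishes at the horizon, degenerates at infinity, and may vanish in between.

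Here we prove both, at every order in the curvature and for all non-extremal charges. For existence we use topological shooting, as was done for Einstein--Yang--Mills black holes in \cite{SWY}. For uniqueness we use a comparison argument in the spirit of the sliding method \cite{BN}. Both rest on the identities (\ref{I1})--(\ref{I3}) below, which lead to inequalities that are preserved by the radial evolution. For the black strings of EQG, the result covers the entire range $0<K<135\,l^6/2048$ of the coupling of \cite{Bquartic}. At the upper end of this range the ghost-free vacuum ceases to exist.

In Sec.~\ref{sec:local} we give the field equation, state the results, and study the large-$r$ and near-horizon regions. In Sec.~\ref{sec:global} we prove existence and uniqueness, and then count the solutions and give their thermodynamics. Sec.~\ref{sec:disc} contains a discussion.

\section{Charged solutions}\label{sec:local}

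With Newton's constant set to one, the action is
\be
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R+\frac6{l^2}+\sum_{n\geq3}\lambda_n{\cal R}_{(n)}\Big]+S_{\rm em},
\ee
where ${\cal R}_{(n)}$ is the GQTG density of order $n$, normalized as in \cite{BC17}. We consider the metrics
\be
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Sigma_k^2 ,\label{static}
\ee
with a planar ($k=0$) or spherical ($k=1$) horizon. For $k=1$ we also allow $1/l^2=0$.

The electromagnetic field is minimally coupled. It has electric displacement $D=Q/r^2$, with $Q\geq0$, and energy density $\ve(D)/8\pi$. We assume that $\ve$ is real analytic on $[0,\infty)$ and not identically zero, with
\be
\ve(0)=\ve'(0)=0,\qquad \ve''\geq0 .
\ee
Maxwell theory has $\ve=D^2$. Born--Infeld and ModMax electrodynamics also satisfy these conditions.

Since $T^t{}_t=T^r{}_r$, the GQTG property and the Bianchi identity reduce the field equations on (\ref{static}) to a single equation. After one integration it reads \cite{BC17,BCH}
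\begin{align}
\frac{r^3}{l^2}-r(f-k)-\sum_n\lambda_n\Big(\frac{f'}r\Big)^{n-3}\Big[&\frac{f'^3}n+\frac{(n-3)f+2k}{(n-1)r}f'^2-\frac{2f(f-k)f'}{r^2}\nonumber\\
&-\frac{ff''}r\big(rf'-2(f-k)\big)\Big]=r^3m(r),\label{eom}
\end{align}
where $M$ is the integration constant in
\be
m(r)=\frac1{r^3}\Big[M-\int_r^\infty \tilde r^2\,\ve(Q/\tilde r^2)\,d\tilde r\Big].
\ee
For Maxwell theory $m=M/r^3-Q^2/r^4$. For $k=0$ and $\lambda_4=6K/5$, with the other couplings zero, we recover the equation of \cite{Bquartic}.\footnote{The first term in the bracket of the charged equation of \cite{Bquartic} should contain $f'^4$, as it does in the uncharged one.}

The maximally symmetric vacua $f=k+xr^2$ correspond to the zeros of
\be
h(x)=\frac1{l^2}-x+\sum_{n\geq3}c_nx^n,\qquad c_n=\frac{2^n\lambda_n}{n(n-1)} .
\ee
The sum may be finite or may define an entire function. Our assumption on the couplings is
\be
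h''(x)>0\ \text{ for }x>0,\qquad h'(x_*)=0\ \text{ and }\ h(x_*)<0\ \text{ for some }x_*>0.\label{hyp}
\ee
Then $-1\leq h'<0$ on $[0,x_*)$, and $h$ has exactly one zero $x_\infty$ in this interval. This is the ghost-free vacuum, with $x_\infty>0$ for anti-de Sitter (AdS) space and $x_\infty=0$ for flat space. If the $c_n$ are non-negative and not all zero, (\ref{hyp}) only says that such a vacuum exists, which is automatic when $1/l^2=0$. In AdS it reads $0<c_3<4l^4/27$ for ECG. For EQG, where $c_4=8K/5$, it reads $0<K<135\,l^6/2048$.

For $k=0$, let $L=x_\infty^{-1/2}$ and $\Xi=\sqrt{1+a^2/L^2}$. The rotating black string is \cite{Lemos,LZ}
\be
ds^2=-f\,(\Xi\,dt-a\,d\theta)^2+\frac{dr^2}f+\frac{r^2}{L^4}(a\,dt-\Xi L^2d\theta)^2+\frac{r^2}{L^2}dz^2,\qquad \theta\sim\theta+2\pi .\label{rot}
\ee
It is locally isometric to (\ref{static}), so $f$ obeys the same equation. We boost with $L$ rather than $l$ so that the boundary metric does not rotate.

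Let a dot denote the derivative with respect to $s=\ln r$, and define
\be
\vp=\frac{f-k}{r^2},\qquad \psi=\frac{f'}{2r},\qquad p=\psi-\vp,\qquad F=\frac f{r^2}.
\ee
These satisfy $\dot\vp=2p$, $\dot p=\dot\psi-2p$ and $\dot F=2\psi-2F$. We also set
\be
g(x)=\frac{h''(x)}{2x},\qquad G(x)=\int_0^xg,\qquad H=h(\psi)-p\,h'(\psi),\qquad W=g(\psi)\,p\,\dot\psi .
\ee
The function $g$ is analytic, and it is positive for $x>0$. From now on $h$, $g$ and their derivatives are evaluated at $\psi$ unless another argument is shown.

The bracket in (\ref{eom}) equals $8r^3[\psi^3/n-\vp\psi^2/(n-1)-Fp\dot\psi/2]$. The field equation therefore becomes
\be
FW=m-H .\label{I1}
\ee
Differentiating, and using $\dot H=2ph'-ph''\dot\psi=2ph'-2\psi W$, we find
\be
F\dot W=Y,\qquad Y\equiv2(\mu-h),\qquad \mu\equiv m+\tfrac12\dot m .\label{I2}
\ee
Where $p\neq0$, (\ref{I1}) can also be written as
\be
gF\dot\psi=\Gamma+h',\qquad \Gamma\equiv\frac{m-h}{p}.\label{I3}
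\ee

By a \emph{black solution} we mean a smooth solution $f$ of (\ref{eom}) on $[r_h,\infty)$, with $r_h>0$, such that
\be
f(r_h)=0,\qquad f'(r_h)>0,\qquad f>0\ \text{ for }r>r_h,\qquad \vp,\psi\to x_\infty\ \text{ as }r\to\infty .
\ee
For $k=1$ we also require $f'>0$. For $k=0$ this will follow from the equation.

At the horizon $F=0$, so (\ref{I1}) and (\ref{I2}) give $H=m$ and $Y=0$, and hence $2ph'=\dot m$. Since $\dot m=\ve-3m$, these are the known horizon equations \cite{BC17,Hen,Bquartic}
\be
m(r_h)=h(\psi_h)-p_hh'(\psi_h),\qquad \ve(Q/r_h^2)=3h(\psi_h)-p_hh'(\psi_h),\label{hor}
\ee
where $\psi_h=f'(r_h)/2r_h$ and $p_h=\psi_h+k/r_h^2$. Our main result is that these necessary conditions are also sufficient.

\begin{theorem}\label{T1}
Assume (\ref{hyp}). Let $M$, $Q$, $r_h>0$ and $\psi_h\in(0,x_*)$ satisfy (\ref{hor}). Then there is exactly one black solution with these data. It is real analytic on $[r_h,\infty)$, and it has an asymptotic expansion to all orders in $1/r$,
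\be
f=x_\infty r^2+k+\frac{M}{h'(x_\infty)\,r}+O(r^{-2}),\label{exp}
\ee
which may be differentiated any number of times.
\end{theorem}

For non-negative couplings this gives a complete list of the black solutions.

\begin{theorem}\label{T2}
Assume (\ref{hyp}) and $c_n\geq0$ for all $n$.
\begin{enumerate}
\item[(i)] A black solution with given $r_h$ and $Q$ exists if and only if $\ve(Q/r_h^2)<3/l^2+k/r_h^2$, which is the non-extremality condition of Einstein gravity. It is then unique.
\item[(ii)] For every temperature $T>0$, every $Q\geq0$ and every $a$, there is exactly one black string (\ref{rot}).
\item[(iii)] For $k=1$ and $Q=0$, there is exactly one black solution for each $M>0$, and none for $M\leq0$.
\end{enumerate}
\end{theorem}

Until Sec.~\ref{sec:thermo} we fix data as in Theorem~\ref{T1}, and we write $s_h=\ln r_h$.

\subsection{Large-$r$ asymptotic region}

We begin with the source term and with the bounds implied by the condition at infinity.

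\begin{lemma}\label{L1}
On $[r_h,\infty)$ we have $m>0$, $\dot m<0$ and $\mu<h(0)$. Moreover $M>0$, and $r^3\dot\mu$ is non-decreasing with a positive limit. In particular, there is an $s_*\geq s_h$ such that $\dot\mu<0$ for $s_h\leq s<s_*$ and $\dot\mu\geq0$ for $s\geq s_*$.
\end{lemma}

\begin{proof}
From $\dot m=\ve-3m$ and $\dot D=-2D$ we obtain
\[
\frac d{ds}(r^3\dot m)=-2r^3D\ve'(D)\leq0,\qquad \frac d{ds}(r^3\dot\mu)=2r^3D^2\ve''(D)\geq0 .
\]
At the horizon $\dot m=2p_hh'(\psi_h)<0$, so $\dot m<0$ throughout. As $m\to0$, we get $m>0$. The limit of $r^3\dot m$ is $-3M$, so $M>0$, and the limit of $r^3\dot\mu$ is $3M/2$. Finally, $\mu$ starts at $h(\psi_h)<h(0)$, decreases until $s_*$, and then rises to $0\leq h(0)$ from below.
\end{proof}

\begin{lemma}\label{L2}
Every black solution with the given data satisfies $p>0$, $0<\psi<x_*$ and $h(\psi)<m$ on $[r_h,\infty)$.
\end{lemma}

\begin{proof}
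We have $p_h>0$. Suppose that $p=0$ at some $r>r_h$. There $\psi=\vp>0$: for $k=0$ because $f>0$, and for $k=1$ because $f'>0$. Eq.~(\ref{I1}) gives $h=m$, so (\ref{I2}) gives $F\dot W=\dot m<0$. But $\dot W=g\dot\psi^2\geq0$ at a zero of $p$. Hence $p>0$ everywhere, and $\psi>0$ for both values of $k$.

At a point with $\psi=x_*$ we have $FW=m-h(x_*)>0$. So $\psi$ can cross $x_*$ only upwards, and could then not tend to $x_\infty$. Thus $\psi<x_*$ and $h'<0$.

At the horizon $h-m=p_hh'<0$. At any exterior point with $h\geq m$,
\be
FW=m-h+ph'<0,\qquad \frac d{ds}(h-m)=h'\dot\psi-\dot m>0 .\label{under}
\ee
From such a point on, $h-m$ would be positive and increasing. This contradicts $h-m\to0$.
\end{proof}

Write the field equation as ${\cal E}[\vp]\equiv H+gFp\dot\psi=m$. Here ${\cal E}$ is an analytic function of $(\vp,\dot\vp,\ddot\vp,r^{-2})$. At $(x_\infty,0,0,0)$ its gradient in the first three arguments is $(-\chi,0,0)$, where $\chi=-h'(x_\infty)>0$. Also, $m$ is a convergent series in $1/r$ for large $r$. There is therefore a unique formal solution
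\be
\vp=x_\infty+\sum_{n\geq3}b_nr^{-n},\qquad b_3=-M/\chi .\label{series}
\ee
For EQG this is the series of \cite{Bquartic}.

\begin{lemma}\label{L3}
Every black solution with the given data is asymptotic to (\ref{series}), together with all its derivatives.
\end{lemma}

\begin{proof}
Let $\vp_j$ be the series truncated after $r^{-j}$, with $j\geq3$, and let $w=\vp-\vp_j$. Then ${\cal E}[\vp_j]-m=O(r^{-j-1})$ and $w\to0$. Take $\delta>0$ small and then $r_0$ large, and put $b=\delta(r_0/r)^j$. We may assume that $|w|<\delta$ and $|{\cal E}[\vp_j]-m|<\chi b/2$ for $r\geq r_0$.

Suppose that $w-b$ is positive somewhere on $[r_0,\infty)$. It then has a positive maximum $c<\delta$ at an interior point. At that point $\vp$ and $\bar\vp=\vp_j+b+c$ have the same value and the same first derivative, and $\ddot\vp\leq\ddot{\bar\vp}$. The coefficient of $\ddot\vp$ in ${\cal E}$ is $gFp/2$, which is positive by Lemma~\ref{L2}. By the mean value theorem, for $\delta$ small and $r_0$ large,
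\[
m={\cal E}[\vp]\leq{\cal E}[\bar\vp]\leq{\cal E}[\vp_j]-\tfrac12\chi(b+c)<m ,
\]
a contradiction. The same argument applied to a negative minimum of $w+b$ gives $w\geq-b$. Hence $w=O(r^{-j})$.

For the derivatives, let $\psi_j=\vp_j+\dot\vp_j/2$ and $\Delta=G(\psi)-G(\psi_j)$. Since $\Gamma>0$ and $h'\geq-1$, (\ref{I3}) gives $g\dot\psi\geq-1/F$. Since $f$ increases, $\dot\Delta\geq-Cr^2$ at large $r$. Suppose $\Delta=d\neq0$ at some point. Then $\Delta$ keeps its sign, with $|\Delta|\geq|d|/2$, on an adjacent $s$-interval of length $c'|d|r^{-2}$, with $c'>0$ fixed. This interval lies to the right if $d>0$ and to the left if $d<0$. The function $G$ is increasing and Lipschitz on $[0,x_*]$, and $d(r^2w)/ds=2r^2(\psi-\psi_j)$. Integrating over the interval gives $d^2=O(r^{2-j})$.

The quantities $g(\psi_j)$, $\dot\vp_j$ and $F$ are bounded below by inverse powers of $r$ whose exponents do not depend on $j$. By taking $j$ large, we therefore make $\psi-\psi_j$ decay faster than any prescribed power. Solving (\ref{I1}) for $\dot\psi$ and differentiating repeatedly gives the same conclusion for each higher derivative.
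\end{proof}

\subsection{Near-horizon region}

Where $\psi>0$ we may use $f$ as the independent variable. With $\rho=r^2$, (\ref{I3}) becomes
\be
f\frac{d\psi}{df}=\Psi(f,\psi,\rho)\equiv\frac{\Gamma+h'}{h''}=\frac{m-H}{p\,h''},\qquad \frac{d\rho}{df}=\frac1\psi,\qquad p=\psi-\frac{f-k}\rho .\label{hod}
\ee
The function $\Psi$ is analytic near $(0,\psi_h,r_h^2)$. At that point the horizon equations give
\be
\Psi=0,\qquad \partial_\psi\Psi=1,\qquad \partial_f\Psi+\psi_h^{-1}\partial_\rho\Psi=0 .\label{res}
\ee
The second relation follows from $\partial_\psi H=-ph''$ at fixed $\vp$, and the third from $\dot m=2ph'$. Our shooting parameter is
\be
\alpha=\frac{d\psi}{df}\Big|_{f=0}=\frac{a_2-\psi_h}{2r_h^2\psi_h}.
\ee
To control the limits $\alpha\to\pm\infty$, we put $f=\eta\xi$ with $0\leq\eta\leq1$, and consider
\be
\xi\,\psi_\xi=\Psi(\eta\xi,\psi,\rho),\qquad \rho_\xi=\eta/\psi .\label{scaled}
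\ee

\begin{lemma}\label{L4}
For each $\beta\in\mathbb R$ and $\eta\in[0,1]$, the system (\ref{scaled}) has exactly one smooth solution near $\xi=0$ with $\psi=\psi_h$, $\psi_\xi=\beta$ and $\rho=r_h^2$ at $\xi=0$. It is analytic in $\xi$ and depends continuously on $(\beta,\eta)$. For $\eta>0$ it solves (\ref{hod}) with $\alpha=\beta/\eta$.
\end{lemma}

\begin{proof}
Put $\psi=\psi_h+\xi u$ and $\rho=r_h^2+\eta\xi/\psi_h+\eta\xi^2v$. By (\ref{res}), $\Psi=\xi u+\xi^2A(\xi,u,v,\eta)$ with $A$ analytic. For continuous $u$ and $v$, the system becomes
\[
u(\xi)=\beta+\int_0^\xi A(\zeta,u(\zeta),v(\zeta),\eta)\,d\zeta,\qquad
v(\xi)=-\int_0^1\frac{\tau\,u(\tau\xi)\,d\tau}{\psi_h\,[\psi_h+\tau\xi\,u(\tau\xi)]}.
\]
Substitute the second equation in the first. For $|\xi|\leq\xi_0$ with $\xi_0$ small, the resulting map is a contraction on the ball $\sup|u-\beta|\leq1$, uniformly for $(\beta,\eta)$ in compact sets. This holds both for continuous functions on an interval and for holomorphic functions on a disc. The claims follow.
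\end{proof}

\section{Global solutions}\label{sec:global}

\subsection{Existence}\label{sec:ex}

Let ${\cal D}$ be the region $r>r_h$, $f>0$, $0<\psi<x_*$, $p>0$. In ${\cal D}$, the equation $\dot f=2r^2\psi$ and (\ref{I1}) form a regular analytic system for $(f,\psi)$. For each $\alpha$ we continue the solution of Lemma~\ref{L4} as long as it stays in ${\cal D}$, say for $s_h<s<s_\alpha\leq\infty$. Along it $f$ and $\vp$ increase, so $p<P\equiv x_*+k/r_h^2$. Also, $W$ has the sign of $\dot\psi$.

Consider the following three conditions at a point $s$:
\begin{align*}
&\text{(O)}\quad H<0,\\
&\text{(U1)}\quad h(\psi)>m,\\
&\text{(U2)}\quad W<-P\,G(\psi)\quad\text{and}\quad h(\psi)>\max_{[s,s+1]}\mu .
\end{align*}
Let ${\cal A}_+$ be the set of $\alpha$ for which (O) holds at some point. Let ${\cal A}_-$ be the set for which (U1) or (U2) holds at some point. Both sets are open, by continuous dependence.

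\medskip\noindent\emph{The two sets are disjoint.}
If $H<0$, then $FW=m-H>0$ and $\dot H=2ph'-2\psi W<0$. So (O) persists, and $W>0$ up to $s_\alpha$. By (\ref{under}), (U1) also persists, and $W<0$ up to $s_\alpha$.

Suppose that (U2) holds at $s_1$. On $[s_1,s_1+1]$, as long as $W<0$, the function $\psi$ decreases. Hence $h(\psi)>\mu$, and $\dot W<0$ by (\ref{I2}). Thus $W\leq W(s_1)<0$, and
\[
\frac{d}{ds}G(\psi)=\frac Wp\leq\frac{W(s_1)}P<-G(\psi(s_1)).
\]
Since $G(\psi)>0$ in ${\cal D}$, this forces $s_\alpha\leq s_1+1$, with $W<0$ up to $s_\alpha$. The sign of $W$ near $s_\alpha$ therefore separates ${\cal A}_+$ from ${\cal A}_-$.

\medskip\noindent\emph{The two sets are non-empty.}
Set $\eta=0$ in (\ref{scaled}). Then $\rho=r_h^2$, $\vp=-k/r_h^2$, and $N=H-m$ is a function of $\psi$ alone. It satisfies $dN/d\psi=-ph''<0$ on $(0,x_*)$. The equation becomes $\xi N_\xi=N$, so
\[
N=-\beta\,p_hh''(\psi_h)\,\xi .
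\]

For $\beta=1$, the function $\psi$ runs through all of $(\psi_h,x_*)$ as $\xi$ increases. Near $x_*$ we have $H<0$, because $H=h(x_*)<0$ at $\psi=x_*$. By continuity in $\eta$, (O) occurs for all small $\eta>0$. So ${\cal A}_+$ contains all large positive $\alpha$.

For $\beta=-1$, the function $\psi$ runs through all of $(0,\psi_h)$, with $N>0$. Since $\mu<h(0)$, we can fix $\xi$ at which $h(\psi)>\max_{[s_h,s_h+2]}\mu$. At this $\xi$, as $\eta\to0^+$, we have $s\to s_h$ and $W=-N\rho/(\eta\xi)\to-\infty$. So (U2) holds for all small $\eta>0$, and ${\cal A}_-$ contains all large negative $\alpha$.

\medskip
Since $\mathbb R$ is connected, some $\alpha$ belongs to neither set. Along the corresponding solution, (U2) never holds and
\be
H\geq0,\qquad h(\psi)\leq m .\label{trap}
\ee

\medskip\noindent\emph{This solution extends to infinity.}
Suppose that $s_\alpha<\infty$. As $s\to s_\alpha$, the function $f$ is increasing and bounded, so $F$ has a positive limit. By (\ref{I2}), $\dot W$ is bounded near $s_\alpha$, so $W$ has a limit. By (\ref{I3}) and (\ref{trap}), $dG(\psi)/ds\geq-1/F$. Hence $G(\psi)$ has a limit, and so $\psi$ has a limit $\psi_e$. The limit point must lie on the boundary of ${\cal D}$, which leaves three cases.
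\begin{enumerate}
\item $\psi_e=x_*$. Then $H\to h(x_*)<0$, contrary to (\ref{trap}).
\item $\psi_e=0$. Then $Y\to2(\mu-h(0))<0$, so $W$ is strictly decreasing near $s_\alpha$. Its limit is negative, since otherwise $\psi$ would be increasing there. As $G(\psi)\to0$ and $h(\psi)\to h(0)$, condition (U2) holds near $s_\alpha$. This was excluded.
\item $0<\psi_e<x_*$ and $p\to0$. Then $FW\to m-h(\psi_e)\geq0$. If this limit is zero, then $F\dot W\to\dot m<0$. In either case $W>0$ just before $s_\alpha$. So $\dot p=\dot\psi-2p>-2p$ there, and $p$ cannot tend to zero.
\end{enumerate}
Therefore $s_\alpha=\infty$.

\medskip\noindent\emph{It tends to the vacuum.}
The quantity $H$ is the value at $\vp$ of the tangent to $h$ at $\psi$. If $\vp\geq x_\infty$ at some point, strict convexity would give $H<h(\vp)\leq0$. So $\vp<x_\infty$. On the other hand, $h(\psi)\leq m\to0$ gives $\liminf\psi\geq x_\infty$. Since $\dot\vp=2(\psi-\vp)$, the increasing function $\vp$ must tend to $x_\infty$. If $\psi$ had a limit point larger than $x_\infty$, strict convexity would again give $H<0$ at some large $r$. Hence $\psi\to x_\infty$.

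We have obtained a black solution. It is analytic by Lemma~\ref{L4} and the analyticity of the system in ${\cal D}$. The expansion (\ref{exp}) follows from Lemma~\ref{L3}.

\subsection{Uniqueness}

Regard $\Gamma$ as a function of $(f,\psi,s)$, and define
\be
B\equiv p^2\,\partial_s\Gamma=p\,\dot m-2\vp\,(m-h)=\psi\,\dot m-\vp\,Y .\label{B}
\ee
For black strings $\vp\geq0$, so $B<0$ follows at once from Lemma~\ref{L2}. For spherical horizons $\vp$ is negative near the horizon, and we need part (c) of the next lemma.

\begin{lemma}\label{L5}
Every black solution with the given data has the following properties for $s>s_h$.
\begin{enumerate}
\item[(a)] If $s\geq s_*$ and $W\geq0$, then $Y\leq0$.
\item[(b)] If $W<0$ at one point, then $W<0$ at all later points.
\item[(c)] $B<0$ wherever $W\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $F\dot W=Y$ and $\dot Y=2\dot\mu-2h'\dot\psi$, with $h'<0$.

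(a) If $W\geq0$ and $Y>0$ at some $s\geq s_*$, both functions are non-decreasing from there on. This contradicts $Y\to0$.

(b) Suppose that $W<0$ on a maximal interval $(s_0,s_1)$ with $s_1<\infty$. Then $W(s_1)=0$ and $Y(s_1)\geq0$. Also $Y(s_0)\leq0$, whether $s_0$ is the horizon or a zero of $W$. On the interval $\dot Y<2\dot\mu$, so $\dot\mu$ is positive somewhere in it. By Lemma~\ref{L1}, $\dot\mu(s_1)>0$. Hence $\dot Y(s_1)>0$, and both $Y$ and $W$ are positive just beyond $s_1$. This contradicts (a).

(c) If $\vp\geq0$, the first expression for $B$ and Lemma~\ref{L2} give $B<0$. If $\vp<0$ and $s\geq s_*$, the second expression and (a) give $B<0$.

It remains to treat the initial interval on which $\vp<0$ and $s<s_*$. At the horizon $B=\psi_h\dot m<0$. Along the solution,
\[
\dot B=(\dot m+2\vp h')\,\dot\psi+2p\dot\mu-2\psi\dot m-2pY .
\]
At a zero of $B$ we have $Y=\psi\dot m/\vp$, and (\ref{I3}) gives $\dot m+2\vp h'=2\vp gF\dot\psi$. At such a zero, therefore,
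\[
\dot B=2\vp\,gF\dot\psi^2+2p\,\dot\mu-\frac{2\psi^2\dot m}{\vp}<0 .
\]
So $B$ cannot have a first zero on this interval.
\end{proof}

Let $f_1$ and $f_2$ be distinct black solutions with the same data. By Lemma~\ref{L4} they have different values of $\alpha$, say $\alpha_1>\alpha_2$. Then $\psi_1>\psi_2$ just outside the horizon, whether they are compared at equal $r$ or at equal $f$. By Lemma~\ref{L3},
\[
f_1-f_2=\int_{r_h}^r2\tilde r\,(\psi_1-\psi_2)\,d\tilde r\longrightarrow0 .
\]
So there is a first radius $r_c>r_h$ at which $\psi_1=\psi_2$. At $r_c$ we have
\[
F_1>F_2,\qquad p_1<p_2,\qquad \dot\psi_1\leq\dot\psi_2 ,
\]
and $\Gamma_1>\Gamma_2$ because $m-h>0$.

\medskip\noindent\emph{Comparison at equal $r$.}
Suppose that $\dot\psi_1\leq0$ at $r_c$, that is, $\Gamma_1+h'\leq0$. Then (\ref{I3}) gives
\[
g\dot\psi_2=\frac{\Gamma_2+h'}{F_2}<\frac{\Gamma_1+h'}{F_2}\leq\frac{\Gamma_1+h'}{F_1}=g\dot\psi_1 ,
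\]
a contradiction. Hence $0<\dot\psi_1\leq\dot\psi_2$ at $r_c$. By Lemma~\ref{L5}(b) and (c), both solutions have $\dot\psi\geq0$ and $B<0$ on $(r_h,r_c]$.

\medskip\noindent\emph{Comparison at equal $f$.}
Put $f_c=f_2(r_c)$. Both solutions take each value in $(0,f_c]$ at a radius not exceeding $r_c$. We claim that $\psi_1>\psi_2$ on $(0,f_c]$, as functions of $f$.

Otherwise let $f_0$ be the first value at which they agree. Since $d\rho/df=1/\psi$, the corresponding logarithmic radii satisfy $s_1<s_2$. Also $d\psi_1/df\leq d\psi_2/df$ at $f_0$, so (\ref{hod}) gives
\be
\Gamma(f_0,\psi,s_1)\leq\Gamma(f_0,\psi,s_2).\label{contra}
\ee
Now let $s$ vary over $[s_1,s_2]$ with $f_0$ and $\psi$ fixed. The function $p$ is monotone in $s$ and positive at both ends, so it stays positive. Using $\partial_s\vp=-2\vp$ in (\ref{B}), we find
\[
\partial_s(r^2B)=2r^2p\,\dot\mu .
\]
By Lemma~\ref{L1} the right side can change sign only from negative to positive. So $r^2B$ attains its maximum at an endpoint, where it is negative. Thus $\partial_s\Gamma<0$ on $[s_1,s_2]$, which contradicts (\ref{contra}) and proves the claim.

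\medskip
The first solution reaches $f_c$ at some radius $r_1<r_c$. The claim gives
\[
\psi_1(r_1)>\psi_2(r_c)=\psi_1(r_c).
\]
This is impossible, because $\psi_1$ is non-decreasing up to $r_c$. Theorem~\ref{T1} is proved. \hfill$\square$

\medskip
Let $\alpha_*$ be the parameter of the black solution. It is the only value outside ${\cal A}_+\cup{\cal A}_-$, so ${\cal A}_+=(\alpha_*,\infty)$ and ${\cal A}_-=(-\infty,\alpha_*)$. Every wrong value of $a_2$ is thus recognized at a finite radius as too large or too small. This justifies determining $a_2$ by bisection.

\subsection{Thermodynamics}\label{sec:thermo}

Theorem~\ref{T1} reduces the counting of solutions to the study of (\ref{hor}). Differentiating the first of these equations and using the second, we find
\be
dM=-2r_h^2\psi_hh'\,dr_h-r_h^3p_hh''\,d\psi_h+2\Phi_0\,dQ,\qquad \Phi_0=\frac12\int_{r_h}^\infty\ve'(Q/r^2)\,dr ,\label{dM}
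\ee
with $h'$ and $h''$ evaluated at $\psi_h$. For the string (\ref{rot}), the temperature and the angular velocity of the horizon are
\be
T=\frac{r_h\psi_h}{2\pi\Xi},\qquad \Omega=\frac a{\Xi L^2}.
\ee

\begin{proof}[Proof of Theorem~\ref{T2}]
Let
\[
V(x)=3h(x)-xh'(x)=\frac3{l^2}-2x-\sum_n(n-3)c_nx^n .
\]
This function is strictly decreasing for $x\geq0$, and it has a zero $\psi_0\in[0,x_*)$. The second equation in (\ref{hor}) reads
\[
\ve(Q/r_h^2)=V(\psi_h)-k\,h'(\psi_h)/r_h^2 .
\]

(i) The right side is strictly decreasing for $\psi_h\geq0$. It equals $3/l^2+k/r_h^2$ at $\psi_h=0$, and it equals $3h(x_*)<0$ at $\psi_h=x_*$. So a positive root exists exactly under the stated inequality. That root is unique and smaller than $x_*$. The first equation in (\ref{hor}) then fixes $M$, and Theorem~\ref{T1} applies.

(ii) If $Q=0$, then $\psi_h=\psi_0>0$ and $r_h$ is arbitrary. If $Q>0$, we use that $\ve$ is strictly increasing and unbounded. As $\psi_h$ runs over $(0,\psi_0)$, the radius $r_h$ then increases from a positive value to infinity. In both cases $T$ takes each positive value exactly once.

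(iii) Now $r_h^2=h'(\psi_h)/V(\psi_h)$ with $\psi_h\in(\psi_0,x_*)$. So $r_h$ decreases from infinity to zero as $\psi_h$ increases. By (\ref{dM}), $M$ is a strictly increasing function of $r_h$. Moreover $M=-\frac23(r_h^3\psi_h+r_h)h'(\psi_h)$, which tends to $0$ as $r_h\to0$ and to $\infty$ as $r_h\to\infty$.
\end{proof}

The thermodynamic quantities of the static solutions are known \cite{BC17,Hen,BCH}; see \cite{BCHLM} for their expression in terms of $h$. A planar horizon has energy density $M/8\pi$, pressure $M/16\pi$ and Wald entropy density $-r_h^2h'(\psi_h)/4$. After the boost, the mass, angular momentum, entropy and charge per unit length, and the potential, are
\be
{\cal M}=\frac{(3\Xi^2-1)M}{8L},\quad {\cal J}=\frac{3\Xi aM}{8L},\quad {\cal S}=-\frac{\pi\Xi r_h^2h'(\psi_h)}{2L},\quad {\cal Q}=\frac{\Xi Q}{2L},\quad \Phi=\frac{\Phi_0}\Xi .
\ee
The entropy is positive because $\psi_h<x_*$. Under $(r_h,Q,M)\to(\sigma r_h,\sigma^2Q,\sigma^3M)$ the planar horizon equations are invariant, so (\ref{dM}) gives $3M=-2r_h^3\psi_hh'+4\Phi_0Q$. Writing $\Xi=\cosh\gamma$ and $a=L\sinh\gamma$, we obtain
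\be
d{\cal M}-\Omega\,d{\cal J}=\frac1{4L}\Big(dM+\frac32M\tanh\gamma\,d\gamma\Big)=T\,d{\cal S}+\Phi\,d{\cal Q}.
\ee
This is the first law checked in \cite{Bcubic,Bquartic,BG} for the cubic and quartic theories. By Theorem~\ref{T2}, each of the states it relates is realized by exactly one spacetime.

The temperature in Theorem~\ref{T2}(ii) cannot be replaced by the mass. For Maxwell theory at fixed $Q>0$, (\ref{dM}) and $Q^2/r_h^4=V(\psi_h)$ give
\be
\frac{dM}{dr_h}=\frac{2r_h^2\psi_h}{|V'(\psi_h)|}\,\big(2h'^2+\psi_hh'h''-6hh''\big).
\ee
Take EQG with $l=1$, for which $\psi_0>1$. The bracket equals $2$ at $\psi_h=0$ and $8c_4^2-28c_4+2$ at $\psi_h=1$. The latter is negative for
\be
\frac{7-3\sqrt5}4<c_4<\frac{27}{256}.
\ee
In this range $M$ first rises, then falls, and finally tends to infinity. For an interval of masses there are therefore at least three distinct black strings with the same ${\cal M}$, ${\cal J}$ and ${\cal Q}$. A related non-uniqueness was found for spherical charged black holes of ECG in \cite{FR}.

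\section{Discussion}\label{sec:disc}

We have shown that, in four-dimensional GQTG with convex $h$ and a ghost-free vacuum, every solution of the two horizon equations with $0<\psi_h<x_*$ extends to exactly one black solution. For non-negative couplings this classifies the non-extremal charged rotating black strings and the static charged spherical black holes at every order in the curvature. It also proves the uniqueness of $a_2$ observed in \cite{BC17} for those couplings, and it shows that the large-$r$ series is asymptotic to the true solution to all orders.

In EQG our solutions have $K>0$. This agrees with the large-$r$ analysis of \cite{Bquartic}, which requires $KM>0$. The closed-form expressions for the temperature and the mass in that paper are written for negative $K$, so the positive root of (\ref{hor}) should be used in their place for the solutions constructed here. We have not proved that black strings are absent for $K<0$, where the linearized modes at infinity oscillate.

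Our uniqueness statement concerns the single-function metrics (\ref{static}) and (\ref{rot}), and for $k=1$ it assumes $f'>0$. It does not address dynamical stability, which is discussed for ECG in \cite{DFT,BCHstab}. The extremal limit $\psi_h=0$, where (\ref{hod}) degenerates, is left open, as are the interior of the horizon and the case of a positive cosmological constant. It would also be interesting to find analogues of (\ref{I1})--(\ref{I3}) in higher dimensions.

\begin{thebibliography}{99}
\bibitem{HKM} R.~A.~Hennigar, D.~Kubiz\v n\'ak and R.~B.~Mann, \emph{Generalized quasi-topological gravity}, arXiv:1703.01631.
\bibitem{ECG} P.~Bueno and P.~A.~Cano, \emph{Einsteinian cubic gravity}, arXiv:1607.06463.
\bibitem{HM} R.~A.~Hennigar and R.~B.~Mann, \emph{Black holes in Einsteinian cubic gravity}, arXiv:1610.06675.
\bibitem{BC16} P.~Bueno and P.~A.~Cano, \emph{Four-dimensional black holes in Einsteinian cubic gravity}, arXiv:1610.08019.
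\bibitem{AHMM} J.~Ahmed, R.~A.~Hennigar, R.~B.~Mann and M.~Mir, \emph{Quintessential quartic quasi-topological quartet}, arXiv:1703.11007.
\bibitem{BC17} P.~Bueno and P.~A.~Cano, \emph{Universal black hole stability in four dimensions}, arXiv:1704.02967.
\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{(Generalized) quasi-topological gravities at all orders}, arXiv:1909.07983.
\bibitem{MM} J.~Moreno and \'A.~J.~Murcia, \emph{On the classification of generalized quasitopological gravities}, arXiv:2304.08510.
\bibitem{Lemos} J.~P.~S.~Lemos, \emph{Cylindrical black hole in general relativity}, arXiv:gr-qc/9404041.
\bibitem{LZ} J.~P.~S.~Lemos and V.~T.~Zanchin, \emph{Rotating charged black strings and three-dimensional black holes}, arXiv:hep-th/9511188.
\bibitem{Bcubic} H.~R.~Bakhtiarizadeh, \emph{Charged rotating black strings in Einsteinian cubic gravity}, arXiv:2111.02663.
\bibitem{Bquartic} H.~R.~Bakhtiarizadeh, \emph{Charged rotating black strings in Einsteinian quartic gravity}, arXiv:2112.11825.
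\bibitem{BG} H.~R.~Bakhtiarizadeh and H.~Golchin, \emph{Rotating black strings beyond Maxwell's electrodynamics}, arXiv:2305.03337.
\bibitem{Hen} R.~A.~Hennigar, \emph{Criticality for charged black branes}, arXiv:1705.07094.
\bibitem{FR} A.~M.~Frassino and J.~V.~Rocha, \emph{Charged black holes in Einsteinian cubic gravity and nonuniqueness}, arXiv:2002.04071.
\bibitem{FHML} X.-H.~Feng, H.~Huang, Z.-F.~Mai and H.~L\"u, \emph{Bounce universe and black holes from critical Einsteinian cubic gravity}, arXiv:1707.06308.
\bibitem{SWY} J.~A.~Smoller, A.~G.~Wasserman and S.-T.~Yau, \emph{Existence of black hole solutions for the Einstein--Yang/Mills equations}, Commun.\ Math.\ Phys.\ {\bf154} (1993) 377.
\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol.\ Soc.\ Brasil.\ Mat.\ {\bf22} (1991) 1.
\bibitem{BCHLM} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, M.~Lu and J.~Moreno, \emph{Generalized quasi-topological gravities: the whole shebang}, arXiv:2203.05589.
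\bibitem{DFT} A.~De Felice and S.~Tsujikawa, \emph{Excluding static and spherically symmetric black holes in Einsteinian cubic gravity with unsuppressed higher-order curvature terms}, arXiv:2305.07217.
\bibitem{BCHstab} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{On the stability of Einsteinian cubic gravity black holes in EFT}, arXiv:2306.02924.
\end{thebibliography}

\end{document}
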